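\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{corollaryalpha}[theoremalpha]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}

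\begin{document}

\title[Syzygies of products of lines]{The first syzygy of each weight on a product of projective lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

In this note we find the exact place where each row of the Betti table of a Segre--Veronese embedding of $(\PP^1)^n$ begins. The answer is the analogue, for products of lines, of the formula conjectured by Ein and Lazarsfeld for Veronese varieties. For the homogeneous coordinate ring it holds as soon as all the degrees are at least five, in every dimension, every weight and every characteristic.

Let $X$ be a smooth projective variety of dimension $n$ over an algebraically closed field. Given a very ample line bundle $L$ and a second line bundle $B$, put $S=\Sym H^0(X,L)$ and $R=\bigoplus_j H^0(X,B\otimes L^j)$. The Koszul cohomology group
\[
K_{p,q}(X,B;L)\ =\ \Tor_p^S(R,S/S_+)_{p+q}
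\]
is the space of minimal $p$-th syzygies of $R$ of weight $q$. The dimensions of the groups of weight $q$ form the $q$-th row of the Betti table. We drop $B$ from the notation when it is trivial.

For curves of large degree, the gonality theorem of \cite{EL15} completed the determination of which $K_{p,q}(X;L)$ are non-zero. In higher dimensions one knows the orders of magnitude. If $L$ grows like $d$ times an ample bundle and $1\le q\le n$, then almost all entries of the $q$-th row are non-zero \cite{EL12}, and Park \cite{Park22,Park25} proved that for $q\ge2$ the row begins at a value of $p$ of order $d^{q-1}$. For projective space there is a precise prediction \cite{EL12,EEL}: if $d\ge b+q+1$, the least $p$ with $K_{p,q}(\PP^n,\OO(b);\OO(d))\neq0$ should be
\[
\binom{d+q}{q}-\binom{d-b-1}{q}-q .
\]
This number equals $h^0(Y,L|_Y)-q$, where $Y$ is a divisor in $|B|_P-K_P|$ on a linear subspace $P$ of dimension $q$.

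From now on we take
\[
X=(\PP^1)^n,\qquad L=\OO(d_1,\dots,d_n),\qquad B=\OO(b,\dots,b),
\]
with $d_1\le\dots\le d_n$ and $b\ge0$, and we set
\[
N_q=\prod_{i=1}^q(d_i+1),\qquad h_q=\prod_{i=1}^q(d_i-b-1),\qquad N_0=h_0=1 .
\]
Suppose that $d_1\ge b+2$. If $P\subseteq X$ is a copy of the product of the first $q$ factors and $Y\in|B|_P-K_P|$, then $h^0(Y,L|_Y)=N_q-h_q$. Our main result says that no syzygy of weight $q$ appears before those produced by $Y$.

\begin{theoremalpha}\label{thmA}
Let $1\le q\le n$. Assume that $d_1\ge b+2$, and if $1<q<n$ assume also that $d_{q+1}\ge 4b+5$. Then
\[
\min\big\{\,p \ \big|\ K_{p,q}(X,B;L)\ne0\,\big\}
\ =\ \prod_{i=1}^q(d_i+1)-\prod_{i=1}^q(d_i-b-1)-q .
\]
\end{theoremalpha}

The cases $q=1$ and $q=n$ follow from standard arguments, the second from duality and Green's vanishing theorem \cite{Green}. What is new is the vanishing in the intermediate weights. The usual way to obtain vanishing on a product is to filter the kernel bundle of $L$ one factor at a time, as in the work of Raicu \cite{Raicu} and Park \cite{Park22}. When $b=0$ and all the degrees equal $d$, this gives vanishing up to about $2d^{q-1}$ (Lemma \ref{linear}), whereas the row really begins at about $2q\,d^{q-1}$.

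When $B$ is trivial the other end of each row is much easier, because there the same filtration is already sharp. Adding this routine computation to Theorem \ref{thmA} gives the shape of the whole table.

\begin{corollaryalpha}\label{corB}
Assume that every $d_i\ge2$ and that at most two of the $d_i$ are less than $5$. Then for $1\le q\le n$ one has $K_{p,q}(X;L)\neq0$ if and only if
\[
\prod_{i=1}^q(d_i+1)-\prod_{i=1}^q(d_i-1)\ \le\ p+q\ \le\ \prod_{i=1}^n(d_i+1)-\prod_{i=1}^{n-q}(d_i+1).
\]
\end{corollaryalpha}

The only other non-zero group is $K_{0,0}$. For instance, on $(\PP^1)^4$ embedded by $\OO(5,5,5,5)$, the rows of weights $1,2,3,4$ occupy the intervals
\[
[1,1079],\qquad [18,1258],\qquad [149,1287],\qquad [1036,1291].
\]
The closest earlier result is due to Oeding, Raicu and Sam \cite{ORS}, who determined the shape of the table for the Segre embedding $d_1=\dots=d_n=1$. For the surface $\PP^1\times\PP^1$, see \cite{Lemmens} and the references there.

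Theorem \ref{thmA} is proved by an induction that requires a more general statement. Let $M$ be the kernel of the evaluation map $H^0(X,L)\otimes\OO_X\to L$. The bundles $B\otimes L^j$ with $j\ge0$ have no higher cohomology, so the Koszul resolution of $\Lambda^{p+q}M$ gives
\[
K_{p,q}(X,B;L)\ \cong\ H^q\big(X,\Lambda^{p+q}M\otimes B\big)\qquad (q\ge1). \tag{$*$}
\]
The vanishing in Theorem \ref{thmA} is therefore the case $s=1$ of the following.

\begin{theoremalpha}\label{thmC}
Under the hypotheses of Theorem \ref{thmA},
\[
H^q\big(X,\ \Lambda^{m_1}M\otimes\dots\otimes\Lambda^{m_s}M\otimes L^{s-1}\otimes B\big)\ =\ 0
\]
whenever $s\ge1$ and $m_1+\dots+m_s+s-1<sN_q-h_q$.
\end{theoremalpha}

The idea is to make the polarization unbalanced. If the first $q$ degrees are small compared with the others, then the crude filtration reduces the problem to the product of the first $q$ factors, where Green's argument applies. So it is enough to be able to lower one degree by $1$ with no loss in the estimate. To this end we filter $M$ using the sections of $L$ that vanish on a fibre $H$ of one projection $X\to\PP^1$. After a suitable modification along $H$, the graded pieces are the bundles for the smaller degree, up to error terms supported on $H$. The cohomology of the error terms need not vanish. However it is controlled by Theorem \ref{thmC} in weight $q-1$ with $2s$ factors, which is why we allow arbitrary $s$. One finds that the Borel subgroup of $\SL_2$ fixing $H$ acts on this cohomology with too negative a twist for it to map non-trivially to any representation of $\SL_2$.

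We do not prove the Veronese conjecture itself. Section 2 explains where the argument uses the product structure, and what remains open for products of lines.

\section{Proofs}

We first fix notation and state four lemmas. We then deduce the results of the Introduction from them, and finally prove the lemmas.

Put $k=b+2$ and $W=H^0(X,L)$. For a tuple $\mm=(m_1,\dots,m_s)$ of non-negative integers, write $|\mm|=\sum m_\alpha$ and
\[
E(\mm)=\Lambda^{m_1}M\otimes\dots\otimes\Lambda^{m_s}M\otimes L^{s-1}\otimes B,
\qquad \ell(\mm)=|\mm|+s-1 .
\]

We will often single out one factor, of degree $d$ say, and write $X=X'\times\PP^1$ and $L=L'\boxtimes\OO(d)$. The objects attached to $X'$ carry a prime. In particular $N'_q$ and $h'_q$ are formed from the $q$ smallest degrees on $X'$. Let $S^d=H^0(\PP^1,\OO(d))$, so that $W=W'\otimes S^d$. A twist $(c)$ always means the tensor product with the pullback of $\OO_{\PP^1}(c)$ from the distinguished factor. Evaluating first on $\PP^1$ and then on $X'$ gives an exact sequence
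\begin{equation}\label{basic}
0\lra K\lra M\lra M'\boxtimes\OO(d)\lra0,\qquad K=W'\otimes S^{d-1}\otimes\OO_X(-1).
\end{equation}
It is equivariant for the action of $\SL_2$ on the distinguished factor, and it splits on each fibre $X'\times\{\mathrm{pt}\}$. It induces a filtration of $E(\mm)$ whose quotients are sums of copies of the bundles
\begin{equation}\label{pieces}
E'(\jj)\boxtimes\OO\big((d+1)\ell(\jj)-\ell(\mm)+b\big),\qquad 0\le j_\alpha\le m_\alpha .
\end{equation}

The first two lemmas record what the standard methods give.

\begin{lemma}\label{linear}
Let $F$ be a tensor product of exterior powers of $M$, of total degree $m$. If $a\ge0$, $q\ge1$ and $H^q(X,F\otimes L^a\otimes B)\ne0$, then $q\le n$ and
\[
m+a\ \ge\ aN_q+kN_q\sum_{i=1}^q\frac1{N_i}\ \ge\ aN_q+2N_{q-1}.
\]
\end{lemma}

\begin{lemma}[after Green]\label{top}
Assume that $d_1\ge k$. If $\mm$ is an $s$-tuple with $\ell(\mm)<sN_n-h_n$, then $H^n(X,E(\mm))=0$.
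\end{lemma}

The third lemma is the main point. Given $X=X'\times\PP^1$ as above, put $L_-=L'\boxtimes\OO(d-1)$, and define $M_-$ and $E_-(\mm)$ using $L_-$ in place of $L$, with the same $B$.

\begin{lemma}\label{lower}
Let $2\le q\le\dim X'$ and $d\ge2$. Put $N=N'_{q-1}$ and let $0\le h\le N$ be an integer. Fix an $s$-tuple $\mm$, put $t=sN-h$, and assume:
\begin{enumerate}
\item[(a)] $H^{q-1}(X',E'(\jj))=0$ for all $\sigma\ge1$ and all $\sigma$-tuples $\jj$ with $\ell(\jj)<\sigma N-h$;
\item[(b)] $\ell(\mm)<sN'_q$, and $H^q(X',E'(\jj))=0$ for all $s$-tuples $\jj$ with $\ell(\jj)\le\ell(\mm)$;
\item[(c)] $H^q(X,E_-(\jj))=0$ for all $s$-tuples $\jj$ with $\ell(\jj)\le\ell(\mm)-t$;
\item[(d)] $2\ell(\mm)<2s(d+1)N-(d+2)h+k$.
\end{enumerate}
Then $H^q(X,E(\mm))=0$.
\end{lemma}

The last lemma supplies the non-vanishing. Its proof is a variant of the secant construction of \cite{EL12}. For $I\subseteq\{1,\dots,n\}$, put $N_I=\prod_{i\in I}(d_i+1)$ and $h_I=\prod_{i\in I}(d_i+1-k)$.

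\begin{lemma}\label{nonvan}
Assume that $d_1\ge k$, and let $|I|=q\ge1$. Then
\[
H^q(X,\Lambda^mM\otimes B)\ne0\qquad\text{for}\qquad N_I-h_I\ \le\ m\ \le\ N_n-N_{I^c}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thmC}]
We use induction on $d_1+\dots+d_n$, treating all $n$, $q$ and $s$ at once. The case $q=n$ is Lemma \ref{top}. If $q=1$, Lemma \ref{linear} shows that non-vanishing forces $\ell(\mm)\ge(s-1)N_1+k=sN_1-h_1$, as required. So suppose that $1<q<n$ and $\ell(\mm)<sN_q-h_q$. The hypotheses on the degrees read
\[
d_1\ge k,\qquad d_{q+1}\ge4k-3 .
\]

Assume first that $d_q\ge2k$. We single out the $q$-th factor, so $d=d_q$, and we apply Lemma \ref{lower} with $N=N_{q-1}$ and $h=h_{q-1}$. The degrees on $X'$ are $d_1,\dots,d_{q-1},d_{q+1},\dots,d_n$. Hence the Theorem holds on $X'$ in weights $q-1$ and $q$. Weight $q-1$ gives (a). The expression $sN_q-h_q$ is non-decreasing in each degree, so
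\[
\ell(\mm)<sN_q-h_q\le sN'_q-h'_q ,
\]
and weight $q$ gives (b). The Theorem also holds for $L_-$, where the bound is
\[
s\,dN-(d-k)h\ =\ (sN_q-h_q)-t .
\]
This gives (c). Finally $2(d+1-k)\ge d+2$, and therefore
\[
2\ell(\mm)<2s(d+1)N-2(d+1-k)h\le 2s(d+1)N-(d+2)h ,
\]
which gives (d). Thus $H^q(X,E(\mm))=0$.

Assume now that $d_q\le2k-1$. This time we single out the last factor, so $d=d_n\ge4k-3$, $N'_q=N_q$ and $h'_q=h_q$. Suppose that one of the bundles \eqref{pieces} has non-zero $H^q$. By induction $H^q(X',E'(\jj))=0$, so the K\"unneth formula gives
\[
H^{q-1}(X',E'(\jj))\ne0\qquad\text{and}\qquad \ell(\mm)\ge(d+1)\ell(\jj)+k .
\]
For $i\le q$ we have $1/N_{i-1}-1/N_i=d_i/N_i\le(2k-1)/N_i$. Summing these inequalities for $i\le q-1$ and using Lemma \ref{linear}, we get
\[
\ell(\jj)\ \ge\ (s-1)N_{q-1}+\frac{k}{2k-1}\,(N_{q-1}-1).
\]
Since $d+1\ge 4k-2$ and $d\ge d_q$, it follows that
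\[
\ell(\mm)\ \ge\ (s-1)N_q+2kN_{q-1}-k .
\]
But
\[
(2kN_{q-1}-k)-(N_q-h_q)=(2k-1-d_q)N_{q-1}+(d_q+1-k)h_{q-1}-k\ \ge\ 0,
\]
because $N_{q-1},h_{q-1}\ge1$. So $\ell(\mm)\ge sN_q-h_q$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Combine $(*)$ with the case $s=1$ of Theorem \ref{thmC}, and with Lemma \ref{nonvan} for $I=\{1,\dots,q\}$ and $m=N_q-h_q$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corB}]
Put $m=p+q$. The inequality $m\ge N_q-h_q$ is necessary by Theorem \ref{thmA}. For the other one, let $A=L\otimes\omega_X=\OO(d_1-2,\dots,d_n-2)$. The bundle $M$ has rank $N_n-1$ and determinant $L^{-1}$, so $H^q(X,\Lambda^mM)$ is dual to $H^{n-q}(X,\Lambda^{N_n-1-m}M\otimes A)$. It is therefore enough to check that
\[
H^i(X,\Lambda^cM\otimes A)\ne0\ \Longrightarrow\ c+1\ge N_i .
\]
This is clear for $i=0$. For $i\ge 1$, apply \eqref{basic} to the last factor. The resulting quotients are sums of copies of
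\[
(\Lambda^jM'\otimes A')\boxtimes\OO\big((d_n+1)j-c+d_n-2\big),\qquad j\le c .
\]
If one of them has non-zero $H^i$, then either $H^i(\Lambda^jM'\otimes A')\ne0$, or else $H^{i-1}(\Lambda^jM'\otimes A')\ne0$ and $c+1\ge(d_n+1)(j+1)$. In both cases we conclude by induction on $n$.

Conversely, apply Lemma \ref{nonvan} to $I=\{1,\dots,q\}$ and to $I=\{n-q+1,\dots,n\}$. The first interval begins at $N_q-h_q$, and the second ends at $N_n-N_{n-q}$. They coincide if $q=n$. If $q<n$, then $N_I$ and $N_{I^c}$ are at most $N_n/3$, so the two intervals overlap.
\end{proof}

It remains to prove the lemmas.

\begin{proof}[Proof of Lemma \ref{linear}]
The second inequality holds because $k\ge2$ and $N_q/N_1\ge N_{q-1}$. For the first we use induction on $n$, singling out the last factor, so $d=d_n$. By \eqref{basic} and the K\"unneth formula, there is a tensor product $F'$ of exterior powers of $M'$, of total degree $j\le m$, for which one of two things happens. The first possibility is that $H^q(X',F'\otimes L'^a\otimes B')\ne0$. Then $q\le n-1$, and we are done by induction. The second is that
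\[
H^{q-1}(X',F'\otimes L'^a\otimes B')\ne0\qquad\text{and}\qquad jd-(m-j)+ad+b\le-2 .
\]
The last inequality says that $m+a\ge(d+1)(j+a)+k$. Now
\[
j+a\ \ge\ aN_{q-1}+kN_{q-1}\sum_{i=1}^{q-1}\frac1{N_i},
\]
trivially if $q=1$ and by induction otherwise. Since $d\ge d_q$, the assertion follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{top}]
Put $p_\alpha=N_n-1-m_\alpha$, which we may assume to be non-negative, and $A=L\otimes\omega_X\otimes B^{-1}$. Then $h^0(A)=h_n$, and $p=\sum p_\alpha=sN_n-1-\ell(\mm)\ge h_n$. The group in question is dual to
\[
H^0\big(X,\Lambda^{p_1}M\otimes\dots\otimes\Lambda^{p_s}M\otimes A\big)\ \subseteq\ H^0(X,M^{\otimes p}\otimes A).
\]
An element of the right-hand side is a section $\tau(y_1,\dots,y_p;z)$ of $L^{\boxtimes p}\boxtimes A$ on $X^p\times X$ that vanishes whenever $z=y_i$ for some $i$. No non-zero section of $A$ vanishes at $p\ge h^0(A)$ general points. Hence $\tau=0$.
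\end{proof}

\begin{proof}[Proof of Lemma \ref{lower}]
Write $E=E(\mm)$ and $m=|\mm|$, and put $J=t-s+1$. Note that $J\ge0$, since $h\le N$.

\smallskip
\emph{Step 1: three estimates on $X'$.} Let $F$ be a tensor product of exterior powers of $M'$, of total degree $c\le m$, and write $F_a=F\otimes L'^a\otimes B'$. By (b) we have $m\le s(N'_q-1)$, and moreover $N'_q\ge2N$. Lemma \ref{linear} therefore gives:
\begin{align}
&H^{q+1}(X',F_a)=0 && \text{if } a\ge s-1;\label{est1}\\
&H^{q}(X',F_a)=0 && \text{if } a\ge s;\label{est2}\\
&c+s-1\ge 2sN && \text{if } a\ge s-1 \text{ and } H^q(X',F_a)\ne0.\label{est3}
\end{align}
Indeed, non-vanishing of $H^{q+1}$ forces $c\ge a(N'_q-1)+2N'_q$, and non-vanishing of $H^q$ forces $c\ge a(N'_q-1)+2N$.

\smallskip
\emph{Step 2: twists of $E_-$.} We claim that for $c\ge0$ and every $s$-tuple $\nn$ with $|\nn|\le\min(m,\,m-t+c)$,
\begin{equation}\label{twists}
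H^q\big(X,E_-(\nn)(c)\big)=H^{q+1}\big(X,E_-(\nn)(c)\big)=0 .
\end{equation}

Call a vector bundle on $X$ \emph{small} if its restriction to each fibre of $X\to\PP^1$ is a direct sum of bundles $E'(\jj)$, for $s$-tuples with $|\jj|\le m$. By (b) and \eqref{est1}, the direct images $R^q$ and $R^{q+1}$ of a small bundle vanish, and hence so does its $H^{q+1}$. Since \eqref{basic} splits on fibres, $E_-(\nn)(c)$ is small.

For $H^q$ we use induction on $c$, the case $c=0$ being (c). Let $K_-\subseteq M_-$ be the subbundle given by \eqref{basic}; it is a sum of copies of $\OO_X(-1)$. Write $\nn_\alpha$ for the tuple obtained from $\nn$ by lowering the $\alpha$-th entry by one. Exterior multiplication gives an exact sequence of vector bundles
\[
0\lra\mathcal N\lra\bigoplus_{\alpha:\,n_\alpha>0}K_-\otimes E_-(\nn_\alpha)\lra E_-(\nn)\lra E'(\nn)\boxtimes\OO(e)\lra0
\]
with $e\ge0$. On a fibre, $M_-$ is the direct sum of $M'$ and the trivial bundle $K_-$. There the middle map is a direct sum of maps $\mathrm{id}_{E'(\jj)}\otimes\lambda_{\jj}$, with $\lambda_{\jj}$ a linear map of vector spaces. So $\mathcal N$ is small. Now twist by $\OO_X(c)$. The last term has no $H^q$ by (b), the second has no $H^q$ by induction, and $\mathcal N(c)$ has no $H^{q+1}$. This proves \eqref{twists}.

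\smallskip
\emph{Step 3: a quotient and an enlargement of $E$.} Let $E_{<J}\subseteq E$ be the subbundle locally spanned by the products in which fewer than $J$ of the $m$ factors lie outside $K$. It is filtered by sums of the bundles \eqref{pieces} with $\ell(\jj)<t$. So $H^q(E_{<J})=0$ by (a) and (b). Putting $\overline E=E/E_{<J}$, we get an injection
\begin{equation}\label{inj}
H^q(X,E)\ \hookrightarrow\ H^q(X,\overline E).
\end{equation}
The target is a finite-dimensional representation of $\SL_2$.

Fix a non-zero $x\in S^1$, and let $H=\{x=0\}\cong X'$. We also write $x$ for a local equation of $H$. Let $\Gamma\subseteq\SL_2$ be the Borel subgroup fixing $H$, and let $\chi$ be the character by which it acts on $x\in S^1$. Consider the locally free subsheaf
\[
M^\flat=K+M(-H)\ \subseteq\ M,
\]
and let $E^\flat\subseteq E$ be defined like $E$, with $M^\flat$ in place of $M$. A product with $i$ factors from $M(-H)$ and all others from $K$ lies in $E_{<J}$ if $i<J$, and in $E(-JH)$ otherwise. Thus $E^\flat\to\overline E$ vanishes to order at least $J$ along $H$. It follows that $E\to\overline E$ extends $\Gamma$-equivariantly to the sheaf
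\[
E^+=E+E^\flat(JH)\ \subseteq\ E(JH).
\]

Say that a $\Gamma$-module is \emph{negative} if it has no non-zero $\Gamma$-equivariant map to any finite-dimensional representation of $\SL_2$. Since \eqref{inj} factors through $H^q(E^+)$, it suffices to prove that $H^q(E^+)$ is negative.

Quotients and extensions of negative modules are negative. Moreover $\chi^\omega\otimes U$ is negative whenever $\omega<0$ and $U$ is a finite-dimensional representation of $\SL_2$. This is because a $\Gamma$-eigenvector in a finite-dimensional representation $U^*\otimes V$ of $\SL_2$ has non-negative weight.

Call a $\Gamma$-equivariant coherent sheaf on $X$ \emph{negligible} if its $H^q$ is negative and its $H^{q+1}$ is zero. An extension of negligible sheaves is negligible. We will show that $E^+$ has a filtration with negligible quotients.

\smallskip
\emph{Step 4: the filtration of $E^+$.} Multiplication by $x$ identifies $M_-$ with a $\Gamma$-stable subbundle of $M$. Identifying $W/xH^0(L_-)$ with $W'$, we have
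\[
M/M_-\ =\ \ker\big(W'\otimes\OO_X\lra L|_H\big).
\]
The image of $K$ in $W'\otimes\OO_X$ is $W'\otimes\OO_X(-H)$. Also $M_-\subseteq M^\flat$, because $M_-\to M'\boxtimes\OO(d)$ vanishes on $H$. Hence
\[
M^\flat/M_-\ =\ W'\otimes\OO_X(-H).
\]

Near a point of $H$, choose a frame $e_0,e_1,\dots,e_r$ of $W'\otimes\OO_X$ that is pulled back from $X'$, with $e_1,\dots,e_r$ a frame of $M'$. Lift $xe_0,e_1,\dots,e_r$ to sections $f_0,f_1,\dots,f_r$ of $M$. Together with a frame of $M_-$ these form a frame of $M$. Replacing $f_1,\dots,f_r$ by $xf_1,\dots,xf_r$ gives a frame of $M^\flat$.

Consider a monomial in the induced frame of $E$ that has $j$ factors among the $f_i$, of which $v$ are equal to $f_0$. Each of the $s$ exterior powers contains $f_0$ at most once, so $0\le v\le s$. The sheaf $E^+$ is freely generated by these monomials, each multiplied by $x^{\min(0,\,j-v-J)}$.

Filter each $\Lambda^{m_\alpha}M$ by the number $j_\alpha$ of factors outside $M_-$, and order the tuples $\jj$ lexicographically. This gives a $\Gamma$-stable filtration of $E(JH)$, and by intersection one of $E^+$. Fix $\jj$, put $j=|\jj|$, and set
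\[
\cG=\bigotimes_{\alpha=1}^s\big(\Lambda^{m_\alpha-j_\alpha}M_-\otimes\Lambda^{j_\alpha}W'\big)\otimes L^{s-1}\otimes B .
\]
The corresponding graded piece $\cA$ of $E^+$ is a sheaf of meromorphic sections of $\cG$, equal to $\cG$ away from $H$. Near $H$, in the frame of $\cG$ built from the $e_i$ and the frame of $M_-$, it has the following description:
\begin{equation}\label{local}
\begin{gathered}
\text{$\cA$ is freely generated by the sections $x^{\min(v,\,j-J)}\mu$,}\\
\text{where $\mu$ is a monomial containing $e_0$ exactly $v$ times.}
\end{gathered}
\end{equation}

We compare $\cA$ with
\[
\cR=\cG(-\rho H),\qquad \rho=\min(j-J,\,s-1).
\]
Since $L=L_-(1)$, the bundle $\cR$ is a sum of copies of $E_-(\mm-\jj)(c)$ with $c=s-1-\rho=\max(t-j,0)$. So by \eqref{twists},
\begin{equation}\label{Rvan}
H^q(\cR)=H^{q+1}(\cR)=0 .
\end{equation}

On $H$ we have the sequences
\[
0\lra\Lambda^{j_\alpha}M'\lra\Lambda^{j_\alpha}W'\otimes\OO_H\lra\Lambda^{j_\alpha-1}M'\otimes L'\lra0 .
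\]
They filter $\cG(-uH)|_H$ with quotients $Q_{u,T}$, indexed by the set $T\subseteq\{1,\dots,s\}$ of those $\alpha$ for which one takes the right-hand term. In the local frame, $T$ is the set of exterior powers in which $e_0$ occurs. Put $\cC=\cA\cap\cR$. From \eqref{local} we read off:
\begin{enumerate}
\item[(i)] $\cA/\cC$ has a $\Gamma$-stable filtration whose quotients are the $Q_{u,T}$ with $|T|\le u<\rho$.
\item[(ii)] $\cR/\cC=0$ if $j<J+s$. If $j\ge J+s$, then $\cR/\cC=Q_{u,T}$ with $u=s-1$ and $T=\{1,\dots,s\}$.
\end{enumerate}
For every $Q_{u,T}$ occurring in (i) or (ii) we have
\begin{equation}\label{ju}
j\ \ge\ J+u+1 .
\end{equation}

\smallskip
\emph{Step 5: the action of $\Gamma$ on the error terms.} The group $\Gamma$ acts trivially on $H$. It acts by $\chi^{-1}$ on $\OO_X(1)|_H$, by $\chi^2$ on $\OO_X(-H)|_H$, and by $\chi^{-d}$ on $W/xH^0(L_-)$. The inclusion $M_-\subseteq M$ twists the natural action on $M_-$ by $\chi$. So the sequence \eqref{basic} for $L_-$ restricts to an equivariant sequence
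\[
0\lra\chi^2\otimes W'\otimes S^{d-2}\otimes\OO_H\lra M_-|_H\lra\chi^{2-d}\otimes M'\lra0 .
\]
Use it to filter $Q_{u,T}$ further, and let $i$ be the number of factors taken from the right-hand term. The quotients have the form
\begin{equation}\label{error}
\chi^\omega\otimes U\otimes F_{s-1+|T|}.
\end{equation}
Here $U$ is a representation of $\SL_2$, and $F$ is a product of $2s$ exterior powers of $M'$, of total degree $i+j-|T|\le m$. The group $\Gamma$ acts trivially on $F_{s-1+|T|}$, and
\begin{align*}
\omega&=2(m-j-i)+(2-d)i-dj-\big((s-1)d+b\big)+2u\\
&=2(m-j+u)-d(i+j+s-1)-b .
\end{align*}
By \eqref{ju} we have $m-j+u\le m-J-1=\ell(\mm)-t-1$. Consequently, if
\begin{equation}\label{big}
i+j+s-1\ \ge\ 2sN-h,
\end{equation}
then hypothesis (d) gives
\[
\omega\ \le\ 2\ell(\mm)-2(sN-h)-k-d(2sN-h)\ <\ 0 .
\]

In case (i), the sheaf \eqref{error} has no $H^{q+1}$, by \eqref{est1}. If its $H^q$ is non-zero, then \eqref{big} holds by \eqref{est3}, so this $H^q$ is negative. Thus $\cA/\cC$ is negligible.

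In case (ii), the sheaf \eqref{error} has no $H^q$, by \eqref{est2}. Moreover $F_{2s-1}=E'(\nn)$ for a $2s$-tuple $\nn$ with $\ell(\nn)=i+j+s-1$. If its $H^{q-1}$ is non-zero, then \eqref{big} holds by (a), so this $H^{q-1}$ is negative. It follows that $H^q(\cR/\cC)=0$ and that $H^{q-1}(\cR/\cC)$ is negative. By \eqref{Rvan}, $H^q(\cC)$ is a quotient of $H^{q-1}(\cR/\cC)$, and $H^{q+1}(\cC)=0$. Thus $\cC$ is negligible.

So $\cA$ is negligible for every $\jj$. Therefore $E^+$ is negligible, which completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{nonvan}]
Write $X=P\times P^c$, where $P$ is the product of the factors in $I$. Choose a divisor $Y_0\subseteq P$ of type $(k,\dots,k)$, a point $z\in P\smallsetminus Y_0$, and a point $o\in P^c$. Put $Y=Y_0\times\{o\}$ and $Z=\{z\}\times P^c$. These are disjoint, and
\[
h^0(L|_Y)=N_I-h_I,\qquad h^0(\cI_Z\otimes L)=N_n-N_{I^c}.
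\]
The bundle $L|_P(-Y_0)$ is globally generated and has no $H^1$, so $H^0(\cI_Z\otimes L)$ maps onto $H^0(L|_Y)$. For $m$ in the stated range we can therefore write $W=U\oplus U'$, with
\[
\dim U=m,\qquad U\subseteq H^0(\cI_Z\otimes L),\qquad U'\subseteq H^0(\cI_Y\otimes L).
\]

Projection onto $U$ gives a map $\Lambda^mM\to\Lambda^mU\otimes\OO_X\cong\OO_X$. It vanishes on $Y$, because $M|_Y$ projects into the kernel of $U\otimes\OO_Y\to L|_Y$, a subbundle of rank $m-1$. We obtain
\[
\varphi:\ \Lambda^mM\otimes B\lra\cI_Y\otimes B .
\]

Let $C_U$ be the complex with terms $\Lambda^{m-i}U\otimes L^i\otimes B$ in degrees $i\ge0$, and define $C_W$ in the same way. Then $C_U\subseteq C_W$, and $C_W$ is a resolution of $\Lambda^mM\otimes B$. On the other hand, $C_U$ is obtained by applying $\mathcal{H}om(-,B)$ to the Koszul complex of $U\otimes L^{-1}\to\OO_X$, and that complex maps to $\OO_Z$. So in the derived category there are maps
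\[
R\mathcal{H}om(\OO_Z,B)\lra C_U\lra\Lambda^mM\otimes B\overset{\varphi}{\lra}\cI_Y\otimes B\lra B ,
\]
whose composition is induced by $\OO_X\to\OO_Z$. Taking cohomology with supports in $Z$, we see that the natural map
\[
\Ext^q(\OO_Z,B)\lra H^q_Z(B)=H^q_Z(\cI_Y\otimes B)\lra H^q(X,\cI_Y\otimes B)
\]
factors through $H^q(X,\Lambda^mM\otimes B)$.

It remains to see that this map is non-zero. Its source is $\Ext^q_P(\OO_z,B|_P)\otimes H^0(P^c,B|_{P^c})$. Take the product of a generator of the first factor with a section that does not vanish at $o$. Restriction to $P\times\{o\}$ sends $\cI_Y\otimes B$ to $B|_P(-Y_0)\cong\omega_P$. It sends our class to a non-zero multiple of the class of the point $z$, and this generates $H^q(P,\omega_P)$.
\end{proof}

\section{Complements}

We close with some comments on sharpness and on the limits of the method.

\begin{remark}
The bound in Theorem \ref{thmC} is optimal for every $s$. Let $P$ be the product of the first $q$ factors, and take
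\[
\mm=(N_q-h_q,\ N_q-1,\ \dots,\ N_q-1),\qquad\text{so that}\qquad \ell(\mm)=sN_q-h_q .
\]
On $P$ one has $E(\mm)\cong\Lambda^{N_q-h_q}M\otimes B$, whose $H^q$ is non-zero by Lemma \ref{nonvan}. This group is a direct summand of $H^q(X,E(\mm))$. To see this, choose sections of the restrictions of $L$ and $B$ to $P^c$ that do not vanish at a point $o$. Pulling back from $P$ and multiplying by these sections defines a map to $H^q(X,E(\mm))$, and restriction to $P\times\{o\}$ gives a left inverse. \qed
\end{remark}

The hypothesis $d_{q+1}\ge4b+5$ has two sources. Lemma \ref{lower} lowers a degree without loss as long as that degree is at least $2b+4$. The final reduction to $q$ factors then needs the remaining degrees to be about twice as large. We expect that the hypothesis is not needed.

\begin{conjecture}
The formula of Theorem \ref{thmA} holds whenever $d_1\ge b+2$.
\end{conjecture}

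\noindent This is true at the opposite extreme $d_1=\dots=d_q=b+2$, where the bound in Lemma \ref{linear} with $a=0$ equals $N_q-1=N_q-h_q$. We have not proved it in the intermediate range, and we have not determined where the rows end when $b>0$.

Finally, consider the Veronese conjecture. The proof of Theorem \ref{thmC} depends on having several degrees that can be lowered independently, until the subvarieties responsible for the first syzygy lie in the fibres of a single projection. On $\PP^n$ there is only one degree, and the linear subspaces of dimension $q$ with $0<q<n$ are not the fibres of a morphism. A further idea seems to be needed there.

\end{document}
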